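# Counting skew braces and set-theoretic solutions of the Yang–Baxter equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that there are $p^{\frac29m^3+O(m^2)}$ skew braces and $p^{\frac4{27}m^3+O(m^2)}$ braces of order $p^m$, uniformly in the prime $p$. We give matching upper and lower bounds for every order, and for the maximal number of Hopf–Galois structures on a Galois extension of given degree. We also prove that the Yang–Baxter equation has $2^{(1/2+o(1))n^2}$ non-degenerate set-theoretic solutions of size $n$, of which $2^{(1/4+o(1))n^2}$ are involutive. This answers the asymptotic enumeration problems posed by Vendramin.

## 1. Introduction

A *skew brace* is a set $B$ with two group laws satisfying $a\circ(bc)=(a\circ b)\,a^{-1}(a\circ c)$. Its *additive group* is $(B,\cdot)$ and its *multiplicative group* is $(B,\circ)$. It is a *brace* if the additive group is abelian. Let $s(n)$ and $b(n)$ be the numbers of isomorphism classes of skew braces and of braces of order $n$. Let $s(G,N)$ be the number with multiplicative group isomorphic to $G$ and additive group isomorphic to $N$.

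A *solution* is a finite set $X$ with a bijection $r(x,y)=(\sigma_x(y),\tau_y(x))$ of $X^2$ such that $r_{12}r_{23}r_{12}=r_{23}r_{12}r_{23}$ and all $\sigma_x,\tau_y$ are permutations. Thus solutions are always non-degenerate. A solution is *involutive* if $r^2=\mathrm{id}$.

Skew braces have been counted exactly for orders with a restricted factorisation, such as squarefree orders [AB]. Crespo, Gil-Muñoz, Rio and Vela [CGRV] reduce order $np$ to order $n$ for suitable primes $p$, and compute $s(12p)$. Solutions have been counted by computer for small sizes [AMV]. Vendramin [V1, V2] posed the general problems:

1. Estimate the number of (skew) braces of size $n$ as $n\to\infty$.
2. Estimate the number of (involutive) solutions of size $n$ as $n\to\infty$.

### Previous results

Let $f(n)$ be the number of groups of order $n$. Higman [Hi] and Sims [Si] proved $f(p^m)=p^{\frac2{27}m^3+O(m^{8/3})}$, and Pyber [Py] bounded $f(n)$ for all $n$. Sims's conjecture that the error is $O(m^2)$ was recently proved, in a sharper form, by Li and Qiao [LQ]; see also Su and Xia [SX].

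For Problem 1, the growth rate was known for the braces that come from nilpotent rings. There are $p^{\frac4{27}m^3+O(m^{5/2})}$ nilpotent rings of order $p^m$, and $p^{\frac2{27}m^3+O(m^{5/2})}$ commutative ones. This is due to Blackburn and McLean [BM], following Kruse–Price and Poonen. Childs [Ch] used commutative rings to estimate the number of Hopf–Galois structures whose Galois group and type are both elementary abelian.

For Problem 2, the growth rate was known for racks, which are the solutions with all $\tau_y$ trivial. Their number is $2^{(1/4+o(1))n^2}$, by Blackburn [Bl] and Ashford and Riordan [AR].

To my knowledge, the leading constant in the exponent was not known for braces, skew braces, involutive solutions or general solutions.

### New results

For $n=\prod_p p^{m_p}\ge2$ put
$$\mu=\max_p m_p,\qquad Q(n)=\prod_p p^{m_p^3}.$$
All implied constants are absolute. In particular, $n^{O(\mu)}$ denotes a factor between $n^{-c\mu}$ and $n^{c\mu}$ for an absolute constant $c$.

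**Theorem A.** *For all $n\ge2$,*
$$s(n)=Q(n)^{2/9}n^{O(\mu)},\qquad b(n)=Q(n)^{4/27}n^{O(\mu)},\qquad \max_{|G|=|N|=n}s(G,N)=Q(n)^{2/27}n^{O(\mu)}.$$
*In particular, $s(p^m)=p^{\frac29m^3+O(m^2)}$ and $b(p^m)=p^{\frac4{27}m^3+O(m^2)}$.*

For bounded $\mu$ this gives a polynomial upper bound for $s(n)$. Since $Q(n)\le n^{\mu^2}$, it also shows that there are $2^{\frac29L^3+O(L^2)}$ skew braces of order at most $2^L$.

**Theorem B.** *The number of solutions of size $n$ is $2^{n^2/2+O(n^{2-1/12})}$. The number of involutive solutions is $2^{n^2/4+O(n^{2-1/12})}$. Both statements hold for solutions on a fixed set and for isomorphism classes.*

**Corollary C.** *A Galois extension of degree $n$ has at most $Q(n)^{4/27}n^{O(\mu)}$ Hopf–Galois structures, and at most $Q(n)^{2/27}n^{O(\mu)}$ of any given type. Up to the factor $n^{O(\mu)}$, both bounds are attained when the Galois group is abelian of squarefree exponent.*

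We also improve the error terms of [BM].

**Corollary D.** *There are $p^{\frac4{27}m^3+O(m^2)}$ rings and $p^{\frac2{27}m^3+O(m^2)}$ commutative rings of order $p^m$.*

The main step for Theorem A is Theorem 3.1, which bounds the number of bijective cocycles between any two given $p$-groups. It explains the constant $\frac29=3\cdot\frac2{27}$: the additive group, the multiplicative group and the cocycle contribute equally. The use of a small set that accounts for most of a Frattini-type subgroup goes back to Sims.

The proof of Theorem B borrows from [AR] the division into elements of high and low degree, and the use of the orbits of a few permutations. For racks these permutations are automorphisms. For general solutions they are not, and we work with orbits on pairs instead.

The prime-power case of Theorem A and all of Theorem B are proved from elementary facts. For general orders we use two published results, both of which depend on the classification of finite simple groups.

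**(P)** The number of groups of order $n$ with Sylow subgroups of prescribed isomorphism types is at most $n^{O(\mu)}$ ([Py]; see also [BNV]).

**(GL)** Every group of order $n$ is generated by $\mu+1$ elements [Gu, Lu].

## 2. A compression lemma

In Sections 2–4, $\log$ means $\log_p$. We bound the size of a set by reconstructing its members from successive pieces of data. The *cost* of a piece is the logarithm of the number of values it can take, given the earlier pieces. Numerical parameters, such as orders of subgroups, are recorded first, at a cost absorbed in $O(m^2)$. In a known group of order $p^m$, an element costs $m$, and a subgroup or an automorphism costs at most $m^2$.

If $\kappa,d,g\ge0$ and $\kappa+d\le m-g$, the AM–GM inequality gives
$$\tfrac12\kappa d^2\le\tfrac2{27}(m-g)^3\le\tfrac2{27}m^3-\tfrac2{27}gm^2.\tag{1}$$

Let $P$ be a group of order $p^m$, let $E\subseteq\{1,\dots,m\}^2$, and let $\kappa\ge0$. Call an array $(c_e)_{e\in E}$ of elements of $P$ *$\kappa$-thin* if, for all sets $I,J$, the entries indexed by $E\cap(I\times J)$ generate a subgroup of order at most $p^{\kappa+55(|I|+|J|)}$.

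**Lemma 2.1.** *Given $P$, $E$ and $\kappa$, a $\kappa$-thin array costs at most $\kappa|E|+O(m^{5/2})$.*

*The same holds when $P$ is not known in advance, provided that $E$ has a fixed ordering with the following property: whenever an entry is due, a subgroup of $P$ containing it and all earlier entries has already been reconstructed.*

*Proof.* Fix an ordering of $E$, and choose $L$ with $m\le2^L<2m$. For $0\le\ell\le L$, partition $\{1,\dots,2^L\}^2$ into $4^{L-\ell}$ squares of side $2^\ell$. Let $\ell(e)$ be the least $\ell$ such that $c_e$ lies in the subgroup generated by the earlier entries of its square of side $2^\ell$. If there is no such $\ell$, put $\ell(e)=L+1$.

A square of side $2^\ell$ contains at most $m$ positions with $\ell(e)>\ell$, because each of them strictly enlarges a subgroup of $P$. Hence
$$\sum_e2^{\ell(e)}=|E|+\sum_{\ell=0}^L2^\ell\,\#\{e:\ell(e)>\ell\}\le m^2+\sum_{\ell\ge0}\min\Big(2^\ell m^2,\frac{4m^3}{2^\ell}\Big)=O(m^{5/2}).$$

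Record the function $e\mapsto\ell(e)$, at cost at most $m^2\log(L+2)=O(m^{5/2})$. Then record the entries in order. By thinness, $c_e$ lies in a known subgroup of order at most $p^{\kappa+110\cdot2^{\ell(e)}}$. This is also true when $\ell(e)=L+1$, because $m\le2^L$. Summing over $e$ proves the lemma. ∎

## 3. Bijective cocycles between two given $p$-groups

Fix groups $G,N$ of order $p^m$. A *bijective cocycle* is a bijection $\pi:G\to N$ for which there is a homomorphism $\lambda:G\to\operatorname{Aut}(N)$ with
$$\pi(gh)=\pi(g)\,\lambda_g(\pi(h)).\tag{2}$$
The identity map $(B,\circ)\to(B,\cdot)$ of a skew brace is a bijective cocycle, with $\lambda_a(b)=a^{-1}(a\circ b)$. Thus $s(G,N)$ is at most the number of bijective cocycles $G\to N$.

**Theorem 3.1.** *There are at most $p^{\frac2{27}m^3+O(m^2)}$ bijective cocycles $G\to N$.*

### 3.1. Subgroups attached to a cocycle

For $S\subseteq G$ and $H=\langle S\rangle$, define
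$$K(S)=\langle\pi(H)\rangle,\qquad F(S)=\langle\, y^p,\ [y,y'],\ y^{-1}\lambda_h(y)\ :\ y,y'\in K(S),\ h\in H\,\rangle .$$
Both subgroups of $N$ increase with $S$.

Since $\lambda_h(\pi(h'))=\pi(h)^{-1}\pi(hh')$, the group $K(S)$ is $H$-invariant, and $\pi|_H$ determines the action of $H$ on it. Conversely, by (2), the elements $\pi(a)$ and the maps $\lambda_a|_{K(S)}$ for $a\in S$ determine $\pi|_H$.

The quotient $K(S)/F(S)$ is the largest elementary abelian quotient of $K(S)$ on which $H$ acts trivially. We need three facts.

**(F1)** *We have $\log|K(S):F(S)|\le|S|$.* Indeed, $\pi$ induces a surjective homomorphism $H\to K(S)/F(S)$.

**(F2)** *If some elements generate $K=K(S)$ modulo $F(S)$, then their $H$-translates generate $K$.* Otherwise the translates generate a proper $H$-invariant subgroup $L$. Then $K/L\Phi(K)$ is a nonzero $\mathbb F_pH$-module, where $\Phi$ denotes the Frattini subgroup. It has a nonzero quotient with trivial action, contradicting $K=LF(S)$.

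**(F3)** *If $F(S)\ne F(G)$, then $F(S)$ can be strictly enlarged by adding at most two elements to $S$.* Indeed, $\pi$ is surjective, so each defining generator of $F(G)$ lies in some $F(T)$ with $|T|\le2$.

**Lemma 3.2.** *Let $H\trianglelefteq H'=\langle H,x\rangle\le G$, and put $K=K(H)$, $K'=K(H')$.*

*(a) The map $\pi|_{H'}$ is determined by $\pi|_H$, $\pi(x)$ and $\lambda_x|_{K'}$.*

*(b) If $K'=K$, it is determined by $\pi|_H$ and $\pi(x)$ alone.*

*(c) If $|K':K|=p$, then $\lambda_x(K)=K$.*

*Proof.* For (a), compute $\pi(x^lh)$ by induction on $l$ using (2).

For $h\in H$ put $h'=xhx^{-1}\in H$. Expanding $\pi(xh)=\pi(h'x)$ gives
$$\lambda_x(\pi(h))=\pi(x)^{-1}\,\pi(h')\,\lambda_{h'}(\pi(x)).$$
If $K'=K$, then $\pi(x)\in K$, so the right side is determined by $\pi|_H$ and $\pi(x)$. Now (b) follows from (a).

If $|K':K|=p$, then $K\trianglelefteq K'$ and the $p$-group $H$ acts trivially on $K'/K$. So the right side lies in $K$, which proves (c). ∎

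### 3.2. Extending a cocycle along a chain

Let $S\subseteq G_1\le G$ with $|S|=O(m)$. Choose a chain
$$\langle S\rangle=H_0\triangleleft H_1\triangleleft\dots\triangleleft H_r=G_1,\qquad H_i=\langle H_{i-1},x_i\rangle,\quad |H_i:H_{i-1}|=p.$$
Put $K_i=K(H_i)$, $d_i=\log|K_i:F(S)|$ and $d=d_r$. Choose $y_1,\dots,y_d\in N$ such that $K_i=\langle F(S),y_1,\dots,y_{d_i}\rangle$ for every $i$. The *frame* consists of $S$ and all the $x_i$, $\pi(x_i)$, $d_i$ and $y_j$. It costs $O(m^2)$.

Call step $i$ *idle*, *short* or *long* according as $d_i-d_{i-1}$ is $0$, $1$ or at least $2$. Let $q$ be the sum of $d_i-d_{i-1}-1$ over the long steps. Consider two further pieces of data.

**(D1)** The elements $\lambda_{x_iax_i^{-1}}(y_j)$, for $i$ long, $a\in S$ and $d_{i-1}<j\le d_i$.

**(D2)** The array $c_{ij}=\lambda_{x_i}(y_j)$, indexed by $E=\{(i,j): i\text{ is not idle},\ j\le d_i\}$.

There are at most $2q|S|$ elements in (D1). The numbers $d_i$ for non-idle $i$ are distinct and omit at least $q$ members of $\{1,\dots,d\}$. Therefore
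$$|E|\le\binom{d+1}2-\binom{q+1}2\le\tfrac12(d^2-q^2)+m.\tag{3}$$

**Lemma 3.3.** *The map $\pi|_{G_1}$ is determined by $\pi|_{H_0}$, the frame, (D1) and (D2).*

*Proof.* Suppose that $\pi|_{H_{i-1}}$ is known, and write $x=x_i$. Then the action of $H_{i-1}$ on $K_{i-1}$ is known. If step $i$ is idle, apply Lemma 3.2(b).

Otherwise, use the identity
$$\lambda_x(\lambda_h(y_j))=\lambda_{xhx^{-1}}(c_{ij})\qquad(h\in H_0,\ j\le d_0),$$
and note that $xH_0x^{-1}\le H_{i-1}$. If the step is short, then $c_{ij}\in K_{i-1}$ by Lemma 3.2(c), so the right side is known. If the step is long, (D1) extends the known action of the generators $xax^{-1}$ of $xH_0x^{-1}$ from $K_{i-1}$ to $K_i$. Since $c_{ij}\in K_i$, the right side is again known.

By (F2), the entries with $j\le d_0$ therefore determine $\lambda_x|_{K_0}$. The remaining entries of row $i$ determine $\lambda_x|_{K_i}$, and Lemma 3.2(a) applies. ∎

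### 3.3. Proof of Theorem 3.1

Given $\pi$, choose $S_0\subseteq G$ maximising $\log|K(S_0)|-55|S_0|$. Let $\kappa$ be the maximum and put $t=|S_0|$. The empty set shows that $\kappa\ge0$, so $t\le m$. By maximality and (F1),
$$\log|K(T)|\le\kappa+55|T|\quad\text{for all }T\subseteq G,\qquad\quad\log|F(S_0)|\ge\kappa+54t.\tag{4}$$
Recording $\pi(a)$ and $\lambda_a$ for $a\in S_0$ shows that $\pi|_{\langle S_0\rangle}$ costs at most $tm^2+O(m^2)$.

For any choice of $S$ and $G_1$, the array (D2) is $\kappa$-thin. Indeed, its entries indexed by $I\times J$ lie in $K(T)$, where $T$ consists of the $x_i$ with $i\in I$ and the $\pi^{-1}(y_j)$ with $j\in J$. By Lemma 2.1 and (3), there is an absolute constant $C\ge1$ such that
$$\text{cost of (D2)}\le\tfrac12\kappa(d^2-q^2)+Cm^{5/2}.\tag{5}$$

We show that $\pi$ costs at most $\frac2{27}m^3+O(m^2)$ in each of four cases.

**Case 1: $t\ge C\sqrt m$.** Apply Lemma 3.3 with $S=S_0$ and $G_1=G$. Then (D1) costs at most $2tm^2$, and $\kappa+d\le m-54t$ by (4). By (1) and (5), the total cost is at most
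$$3tm^2+\tfrac2{27}m^3-4tm^2+Cm^{5/2}+O(m^2)\le\tfrac2{27}m^3+O(m^2).$$

**Case 2: $t<C\sqrt m$ and $\kappa<m/10$.** The same description costs at most $m^3/20+O(m^{5/2})$. This suffices because $\frac1{20}<\frac2{27}$.

Assume from now on that $t<C\sqrt m$ and $\kappa\ge m/10$. Put $e=\lceil14C\sqrt m\rceil$. By (F3) there is a set $S\supseteq S_0$ with $|S|\le t+2e=O(\sqrt m)$ such that either $|F(S):F(S_0)|\ge p^e$ or $F(S)=F(G)$.

**Case 3: $|F(S):F(S_0)|\ge p^e$.** First use Lemma 3.3 to pass from $\langle S_0\rangle$ to $\langle S\rangle$. In this application $d\le55|S|=O(\sqrt m)$ by (4), so (D1) and (D2) contain only $O(m)$ elements. Thus $\pi|_{\langle S\rangle}$ costs at most $tm^2+O(m^2)$.

Now use Lemma 3.3 to pass from $\langle S\rangle$ to $G$. This time $\kappa+d\le m-54t-e$. By (1) and (5), the total cost is at most
$$\tfrac2{27}m^3-3tm^2+\Big(Cm^{5/2}-\tfrac2{27}em^2\Big)+\Big(2q|S|m-\tfrac12\kappa q^2\Big)+O(m^2).$$
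The first bracket is negative. The second is at most $2|S|^2m^2/\kappa=O(m^2)$.

**Case 4: $F(S)=F(G)$.** Call this subgroup $F$, and take a frame for $S$ and $G_1=G$. Put $w=\log|F|$, so that $w+d=m$. The group $G$ acts trivially on $N/F$, so $c_{ij}\in y_jF$ for all $(i,j)\in E$. Moreover, $K_i/F$ is the image of $H_i$ under the homomorphism $G\to N/F$ induced by $\pi$. Hence there are no long steps.

Let $Z$ be the subgroup of $F$ fixed by $H_0=\langle S\rangle$, and put $u=\log|F:Z|$. At cost $O(m^2)$, record $F$, $Z$, $\pi|_S$, and $u$ elements that generate $F$ together with $Z$. For $a\in S$, the map $\lambda_a|_{K_0}$ is determined by the images of these $u$ elements and of $y_1,\dots,y_{d_0}$. Since $d_0\le|S|=O(\sqrt m)$, the map $\pi|_{H_0}$ costs at most $|S|um+O(m^2)$.

Record the entries $c_{ij}$ in lexicographic order. Each costs at most $w$. We claim that an entry with $d_0<j<d_i$ costs at most $w-u$.

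Write $x=x_i$. When this entry is due, we know $\pi|_{H_{i-1}}$ and $\lambda_x|_{K_0}$, by the proof of Lemma 3.3. Since $y_jF\subseteq K_{i-1}$, we know the action of $H_{i-1}$ on $y_jF$. The entry $c=c_{ij}\in y_jF$ therefore satisfies the known system of equations
$$c^{-1}\lambda_{xhx^{-1}}(c)=\lambda_x\big(y_j^{-1}\lambda_h(y_j)\big)\qquad(h\in H_0).$$
The right side is known because $y_j^{-1}\lambda_h(y_j)\in F\le K_0$. If $c,c'\in y_jF$ are two solutions, then $c'c^{-1}$ is an element of $F$ fixed by $xH_0x^{-1}$. It thus lies in $\lambda_x(Z)$, which has order $p^{w-u}$. This proves the claim.

With $v=d-d_0$, there are $\binom v2$ such entries. The total cost is therefore at most
$$\tfrac12wd^2+u\Big(|S|m-\binom v2\Big)+O(m^2).\tag{6}$$
If $\binom v2\ge|S|m$, we conclude by (1). Otherwise $d=O(m^{3/4})$, and (6) is $O(m^{5/2})$, which also suffices. ∎

## 4. The same argument for groups

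We need the bound conjectured by Sims and proved in [LQ], with a constant independent of $p$. The method of Section 3 gives a short proof, which we include.

**Proposition 4.1.** *We have $f(p^m)\le p^{\frac2{27}m^3+O(m^2)}$, uniformly in $p$.*

*Proof.* We first recall that a group of order $p^j$ with $k$ given generators has a presentation on them with at most $k(j+1)$ relators. This follows by induction on $j$. Take relators for the quotient by a central subgroup of order $p$. One of them, say $\rho$, evaluates to a generator of that subgroup. Multiply the others by powers of $\rho$ so that they evaluate to $1$. Then replace $\rho$ by $\rho^p$ and its $k$ commutators with the generators.

A central extension of a presented group by a known abelian group is determined by the values of the relators. Suppose that $H$ has $k$ generators, order at most $p^m$, and a central subgroup $Z$ of index $p^j$. Build $H/Z$ by $j$ central extensions of order $p$, and then extend by $Z$. This shows that
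$$\text{the isomorphism type of }H\text{ costs at most }k(j+1)m+O(m).\tag{7}$$

Now let $G$ be an unknown group of order $p^m$. Put $K(S)=\langle S\rangle$ and $F(S)=\Phi(\langle S\rangle)$. Then (F1) and (F3) hold, and we define $S_0,\kappa,t$ and obtain (4) as before. By (7) with $Z=1$, the group $\langle S_0\rangle$ costs at most $tm^2+O(m^2)$.

Lemma 3.3 is replaced by the following description. For $H_0=\langle S\rangle\le G_1$, put $d_0=\log|H_0:F(S)|$ and $d=\log|G_1:F(S)|$. Record generators $y_1,\dots,y_{d_0}$ of $H_0$. Choose $y_{d_0+1},\dots,y_d\in G_1$ so that each increases the order of the generated subgroup by a factor $p$. For $i>d_0$ put
$$c_{ij}=[y_i,y_j]\quad(j<i),\qquad c_{ii}=y_i^p.$$
These elements lie in $\langle y_1,\dots,y_{i-1}\rangle$, and they determine the cyclic extension $\langle y_1,\dots,y_i\rangle$. The array is $\kappa$-thin by (4). The second part of Lemma 2.1 gives (5) with $q=0$, and no data (D1) are needed. Cases 1–3 now go through unchanged.

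In Case 4 we have $F=\Phi(G)\le H_0$, so $H_0$ is normal and all entries lie in $F$. Put $Z=F\cap Z(H_0)$, $w=\log|F|$ and $u=\log|F:Z|$. By (7), $H_0$ costs at most $|S|um+O(m^2)$. The entries with $j\le d_0$ determine the automorphism of $H_0$ induced by $y_i$. So for $d_0<j<i$, the automorphism induced by $c_{ij}$ is known in advance, and $c_{ij}$ is known modulo $Z$. We obtain (6) again. ∎

## 5. Proofs of Theorem A and its corollaries

### 5.1. Upper bounds

The following Sylow theorem is due to Truman [Tr]. We include a proof.

**Lemma 5.1.** *For each prime $p$, a finite skew brace has a subset that is a Sylow $p$-subgroup of both of its groups.*

*Proof.* Let $R$ be a Sylow $p$-subgroup of $(B,\circ)$. Acting through $\lambda$, it stabilises some Sylow $p$-subgroup $P$ of $(B,\cdot)$, because the number of these is prime to $p$. Since $g\circ(aP)=(g\circ a)\lambda_g(P)$, the group $R$ permutes the left cosets of $P$. Their number is prime to $p$, so $R$ fixes some coset $aP$.

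Let $\bar a$ be the $\circ$-inverse of $a$. Then $R'=\bar a\circ R\circ a$ stabilises $\bar a\circ(aP)=\lambda_{\bar a}(P)$. Hence $R'=R'\circ1\subseteq\lambda_{\bar a}(P)$, and equality follows by comparing orders. ∎

**Proposition 5.2.** *Fix a skew brace $B_p$ of order $p^{m_p}$ for each $p\mid n$. Up to isomorphism, at most $n^{O(\mu)}$ skew braces of order $n$ contain a copy of every $B_p$.*

*Proof.* Let $B$ be such a skew brace, with additive group $N$ and multiplicative group $G$. The group $\Gamma=N\rtimes_\lambda G$ has order $n^2$, and its Sylow $p$-subgroups are isomorphic to $(B_p,\cdot)\rtimes_\lambda(B_p,\circ)$. By (P), there are at most $n^{O(\mu)}$ possibilities for $\Gamma$.

The subgroups $N$, $G$ and $D=\{(a,a):a\in B\}$ of $\Gamma$ have order $n$. By (GL), there are at most $n^{6(\mu+1)}$ possibilities for this triple. The triple determines $B$: for $a\in N$ there is a unique $g\in G$ with $ag\in D$, and then $a\circ b=a\,gbg^{-1}$. ∎

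Note that $\prod_pp^{m_p^2}\le n^\mu$. Lemma 5.1, Proposition 5.2 and Theorem 3.1 therefore give
$$s(G,N)\le Q(n)^{2/27}n^{O(\mu)}\tag{8}$$
for all groups $G,N$ of order $n$. Similarly, (P) and Proposition 4.1 give
$$f(n)\le Q(n)^{2/27}n^{O(\mu)}.\tag{9}$$
Summing (8) over the $f(n)^2$ pairs $(G,N)$ gives the upper bound for $s(n)$. There are at most $n$ abelian groups of order $n$, so summing over the pairs with $N$ abelian gives the upper bound for $b(n)$.

### 5.2. Lower bounds

We adapt Higman's construction. Put $d=\lfloor2m/3\rfloor$, $V=\mathbb F_p^d$ and $W=\mathbb F_p^{m-d}$. For bilinear maps $\alpha,\beta:V\times V\to W$, define group laws on $V\times W$ by
$$(v,w)\cdot(v',w')=(v+v',\,w+w'+\alpha(v,v')),$$
$$(v,w)\circ(v',w')=(v+v',\,w+w'+\beta(v,v')).$$
Then $\lambda_{(v,w)}(v',w')=(v',\,w'+(\beta-\alpha)(v,v'))$ is an automorphism of the first group. Hence we have a skew brace.

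View $\alpha,\beta$ as $d\times d$ matrices with entries in $W$, and consider four families.

| $\alpha$ | $\beta$ | property | $\log_p$ of the number of pairs, up to $O(m^2)$ |
|---|---|---|---|
| strictly upper triangular | arbitrary | none imposed | $\frac29m^3$ |
| $0$ | arbitrary | additive group $C_p^m$ | $\frac4{27}m^3$ |
| arbitrary | $0$ | multiplicative group $C_p^m$ | $\frac4{27}m^3$ |
| $0$ | symmetric, zero diagonal | both groups $C_p^m$ | $\frac2{27}m^3$ |

In the last row, the $p$-th $\circ$-power of $(v,w)$ is $(0,\binom p2\beta(v,v))$. This vanishes for every $p$, including $p=2$.

Mark the $m$ standard basis vectors of $V\times W$. The additive commutators of the marked elements determine $\alpha-\alpha^{\mathsf T}$, and the values of $\lambda$ on them determine $\beta-\alpha$. So within each family, the isomorphism type of the marked skew brace determines $(\alpha,\beta)$. A skew brace of order $p^m$ has $p^{m^2}$ ordered $m$-tuples of elements. Hence each isomorphism class occurs at most $p^{m^2}$ times in a family.

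This gives the lower bounds for prime powers. For general $n$, take direct products over the primes dividing $n$. The factors can be recovered as the unique Sylow subgroups. Theorem A follows. ∎

### 5.3. The corollaries

*Proof of Corollary C.* The Hopf–Galois structures on a Galois extension with group $(G,\circ)$ correspond bijectively to the operations $\cdot$ that make $(G,\cdot,\circ)$ a skew brace, the type being $(G,\cdot)$ [ST]. Two operations give isomorphic skew braces exactly when they lie in the same $\operatorname{Aut}(G)$-orbit.

By (GL), $|\operatorname{Aut}(G)|\le n^{\mu+1}$. So the number of structures of type $N$ lies between $s(G,N)$ and $n^{\mu+1}s(G,N)$. Now apply (8), (9) and the last two rows of the table. ∎

*Proof of Corollary D.* A finite nilpotent ring is determined by the brace with $a\circ b=a+b+ab$. If the ring is commutative, both groups of this brace are abelian. Theorem A thus gives the upper bounds for nilpotent rings.

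Blackburn and McLean [BM, §3] show that at most $m\,p^{7m^2+9m+2}$ rings of order $p^m$ have a given Jacobson radical. This extends the upper bounds to all rings. For the lower bounds, the second and fourth rows of the table come from the rings with product $(v,w)(v',w')=(0,\beta(v,v'))$. ∎

## 6. Proof of Theorem B

Let $|X|=n$. Call a family $(\sigma_x)_{x\in X}$ of permutations of $X$ *admissible* if there is a map $w:X^2\to X$ such that
$$\sigma_x\sigma_y=\sigma_{\sigma_x(y)}\,\sigma_{w(x,y)}\qquad(x,y\in X).\tag{10}$$

**Theorem 6.1.** *There are at most $2^{n^2/4+O(n^{2-1/12})}$ admissible families on $X$.*

*Proof.* In this proof logarithms and costs are taken to base $2$. Assume that $n$ is large, and put $M=\lfloor n^{1/11}\rfloor$. Call a cost *negligible* if it is $O(n^2\log^2n/M)$, which is $O(n^{2-1/12})$. For example, a list of $O(n/M)$ permutations has negligible cost. So does a list of $O(n^2\log n/M)$ points.

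Fix an admissible family and a map $w$. Put
$$W(x)=\{w(x,y):y\in X\},\qquad L=\{x\in X:|W(x)|\le M^4\},$$
and record $L$.

**Step 1: the permutations $\sigma_x$ with $x\notin L$.** For such an $x$, choose $M^4$ points $y$ with distinct values $w(x,y)$. Each point of $X$ lies in at most three of the corresponding sets $\{y,\sigma_x(y),w(x,y)\}$. Each set therefore meets at most six others, and we can select at least $M^4/7$ pairwise disjoint ones.

Form $R\subseteq X$ by including points independently with probability $1/M$. The probability that $R$ contains none of the selected sets is at most $(1-M^{-3})^{M^4/7}\le\exp(-M/7)$. By a union bound and Markov's inequality, there is a set $R$ with $|R|\le2n/M$ that contains one of these sets for every $x\notin L$.

Record $R$, the permutations $\sigma_a$ for $a\in R$, and one triple $(y,\sigma_x(y),w(x,y))\in R^3$ for each $x\notin L$. The cost is negligible. By (10), this determines $\sigma_x$ for all $x\notin L$.

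**Step 2: a group that approximates the other permutations.** We claim that there is $S\subseteq L$ with $|S|\le2n/M^5$ such that $\Gamma=\langle\sigma_a:a\in S\rangle$ has the following property.

$(\ast)$ *If $U\subseteq X$ is $\Gamma$-invariant and $|U|\le M^2$, then for all but at most $n/M$ points $y\in L$, the permutation $\sigma_y$ agrees on $U$ with some element of $\Gamma$.*

Consider all pairs $(U,\Delta)$ with $|U|\le M^2$ and $\Delta\le\operatorname{Sym}(U)$. A group of order $k$ has at most $k^{\log k}$ subgroups, so there are at most $\exp(O(M^4\log^2n))$ such pairs. Say that $y\in L$ *violates* $(U,\Delta)$ unless $\sigma_y$ preserves $U$ and restricts to an element of $\Delta$.

Form $S$ by including points of $L$ independently with probability $M^{-5}$. If a pair has more than $n/M$ violators, then $S$ misses all of them with probability at most $\exp(-n/M^6)\le\exp(-M^5)$. So some $S$ of the required size contains a violator of every such pair. If $U$ is $\Gamma$-invariant, then $(U,\Gamma|_U)$ has no violator in $S$. This proves $(\ast)$.

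Record $S$, the restriction of $w$ to $S\times X$, and the permutations indexed by $S\cup\bigcup_{a\in S}W(a)$. Since $S\subseteq L$, the cost is negligible. The group $\Gamma$ is now known.

Write $y*z=\sigma_y^{-1}(z)$. It remains to determine this operation. By (10),
$$\sigma_a(y)*\sigma_a(z)=\sigma_{w(a,y)}(y*z)\qquad(a\in S).\tag{11}$$
Thus the value of $*$ at one pair determines its values on the whole $\Gamma$-orbit of that pair in $X^2$.

Let $Y=\{z\in X:|\Gamma z|\le M\}$. The pairs outside $Y^2$ form at most $n^2/M$ orbits. Record the value of $*$ at one pair in each, at negligible cost.

**Step 3: fixing a few orbits pointwise.** For a $\Gamma$-invariant set $T\subseteq Y$, let $\Gamma_T\trianglelefteq\Gamma$ be its pointwise stabiliser, and put
$$\psi(T)=\sum_{z\in Y}\log|\Gamma_Tz|\in[0,\,n\log M].$$
Start with $T=\varnothing$. As long as adding some $\Gamma$-orbit in $Y$ lowers $\psi$ by more than $(n\log M)/M$, add it. This stops after fewer than $M$ additions, so $|T|\le M(M-1)$.

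Call a pair $(y,z)\in(L\cap Y)\times Y$ *good* if

1. $\Gamma_{T\cup\Gamma y}\,z=\Gamma_T\,z$, and
2. $\sigma_y$ agrees on $T\cup\Gamma z$ with an element of $\Gamma$.

If condition 1 fails, then $|\Gamma_{T\cup\Gamma y}z|$ is a proper divisor of $|\Gamma_Tz|$, by normality. By the choice of $T$, for each $y$ this happens for at most $(n\log M)/M$ points $z$. By $(\ast)$, for each $z$ condition 2 fails for at most $n/M$ points $y$.

Hence, at negligible cost, we can record the pairs in $(L\cap Y)\times Y$ that are not good, together with the values of $*$ on them. We also record $T$ and all restrictions $\sigma_y|_T$, again at negligible cost. Now the set of good pairs is known, and $*$ is known on all other pairs.

**Step 4: the main term.** Put $k(z)=|\Gamma_Tz|$. This function is constant on $\Gamma$-orbits, since $\Gamma_T$ is normal.

Let $(y,z)$ be good. By condition 2 we have $y*z=\gamma^{-1}z$ for some $\gamma\in\Gamma$ that agrees with $\sigma_y$ on $T$. The recorded restriction $\sigma_y|_T$ determines the coset $\gamma^{-1}\Gamma_T$. Hence $y*z$ lies in a known set of size $k(z)$.

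The stabiliser of $y$ in $\Gamma$ contains $\Gamma_{T\cup\Gamma y}$. By condition 1, the $\Gamma$-orbit of $(y,z)$ therefore has size at least $|\Gamma y|\,k(z)\ge k(y)k(z)$.

By (11), it suffices to record one value of $*$ in each orbit that consists entirely of good pairs. This costs at most
$$\sum_{(y,z)\in Y^2}\frac{\log k(z)}{k(y)k(z)}=\Big(\sum_{y\in Y}\frac1{k(y)}\Big)\Big(\sum_{z\in Y}\frac{\log k(z)}{k(z)}\Big).$$
Since $1+\log_2k\le k$ for every positive integer $k$, the two factors have sum at most $n$. Their product is at most $n^2/4$. ∎

*Proof of Theorem B.* The first and third coordinates of the braid relation give
$$\sigma_x\sigma_y=\sigma_{\sigma_x(y)}\sigma_{\tau_y(x)},\qquad\tau_x\tau_y=\tau_{\tau_x(y)}\tau_{\sigma_y(x)}.$$
So a solution is determined by two admissible families. An involutive solution is determined by one, because $\tau_y(x)=\sigma_{\sigma_x(y)}^{-1}(x)$. Theorem 6.1 gives both upper bounds.

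For the lower bounds we use a known construction (compare [Bl, JPZ]). Let $A\le\operatorname{Sym}(X)$ be generated by $h=\lfloor n/2\rfloor$ disjoint transpositions. Let $x\mapsto\sigma_x$ and $x\mapsto\tau_x$ be arbitrary maps $X\to A$ that are constant on $A$-orbits. There are at least $2^{h^2}$ choices for each.

The map $r(x,y)=(\sigma_x(y),\tau_y(x))$ is then bijective. Both sides of the braid relation send $(x,y,z)$ to
$$\big(\sigma_x\sigma_y(z),\ \sigma_x\tau_z(y),\ \tau_y\tau_z(x)\big).$$
Thus $r$ is a solution, and it is involutive when $\sigma=\tau$. This gives at least $2^{2h^2}$ solutions on $X$, and at least $2^{h^2}$ involutive ones. Passing to isomorphism classes loses a factor of at most $n!=2^{O(n\log n)}$. ∎

## References

[AB] A. A. Alabdali, N. P. Byott, *Skew braces of squarefree order*, J. Algebra Appl. 20 (2021); arXiv:1910.07814.

[AMV] Ö. Akgün, M. Mereb, L. Vendramin, *Enumeration of set-theoretic solutions to the Yang–Baxter equation*, Math. Comp. 91 (2022); arXiv:2008.04483.

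[AR] M. Ashford, O. Riordan, *Counting racks of order $n$*, Electron. J. Combin. 24 (2017); arXiv:1607.07036.

[Bl] S. R. Blackburn, *Enumerating finite racks, quandles and kei*, Electron. J. Combin. 20(3) (2013), P43.

[BM] S. R. Blackburn, K. R. McLean, *The enumeration of finite rings*, J. London Math. Soc. 106 (2022); arXiv:2107.13215.

[BNV] S. R. Blackburn, P. M. Neumann, G. Venkataraman, *Enumeration of Finite Groups*, Cambridge University Press, 2007.

[Ch] L. N. Childs, *On abelian Hopf Galois structures and finite commutative nilpotent rings*, New York J. Math. 21 (2015).

[CGRV] T. Crespo, D. Gil-Muñoz, A. Rio, M. Vela, *Determining skew left braces of size $np$*, arXiv preprint (2023).

[Gu] R. M. Guralnick, *On the number of generators of a finite group*, Arch. Math. 53 (1989).

[Hi] G. Higman, *Enumerating $p$-groups. I: Inequalities*, Proc. London Math. Soc. (3) 10 (1960).

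[JPZ] P. Jedlička, A. Pilitowska, A. Zamojska-Dzienio, *The construction of multipermutation solutions of the Yang–Baxter equation of level 2*, J. Combin. Theory Ser. A 176 (2020).

[LQ] Y. Li, Y. Qiao, *From almost tight $p$-group enumeration to $2$-group domination among finite groups*, arXiv:2610.14509.

[Lu] A. Lucchini, *A bound on the number of generators of a finite group*, Arch. Math. 53 (1989).

[Py] L. Pyber, *Enumerating finite groups of given order*, Ann. of Math. 137 (1993), 203–220.

[Si] C. C. Sims, *Enumerating $p$-groups*, Proc. London Math. Soc. (3) 15 (1965).

[ST] L. Stefanello, S. Trappeniers, *On the connection between Hopf–Galois structures and skew braces*, Bull. London Math. Soc. 55 (2023).

[SX] N. Su, B. Xia, *Almost all finite groups are $2$-groups of class two*, arXiv:2610.11092.

[Tr] P. J. Truman, *Analogues of Sylow's first theorem, Cauchy's theorem, and Hall's theorem for skew braces*, arXiv:2606.18414.

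[V1] L. Vendramin, *Problems on skew left braces*, Adv. Group Theory Appl. 7 (2019); arXiv:1807.06411.

[V2] L. Vendramin, *Skew braces: a brief survey*, arXiv:2311.07112, Problem 4.15.
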